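\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Xns}{X_{\mathrm{ns}}^{+}}
\newcommand{\Nns}{N_{\mathrm{ns}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}

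\begin{document}

\title[The non-split Cartan curve of level 121 over the cyclotomic tower]{The points of the non-split Cartan modular curve of level 121 over the cyclotomic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaswal proved that $\Xns(121)$ has seven rational points, all CM. We prove that, apart from its cusps, the curve gains no point over the infinite extension $\Q(\mu_{11^\infty})$, nor over $F(\mu_{11^\infty})$ for any imaginary quadratic field $F$ that is regular at $11$. This follows from a stronger statement at level $11$: over these fields, a point of $\Xns(11)$ whose $j$-invariant has a $121$st power as denominator away from $11$ has no denominator there at all, and is one of $56$ explicit points. Over $\Q$ this contains both Jaswal's theorem and the theorem of Schoof and Tzanakis on integral points. The proof rests on the regularity of the prime $11$. It uses neither quadratic Chabauty nor linear forms in logarithms, and its computations can be checked by hand.
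\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Nns(m) \subset \GL_2(\Z/m)$ be the normalizer of a non-split Cartan subgroup, and $\Xns(m)$ its modular curve. In their classification of $\ell$-adic images of Galois, Rouse, Sutherland and Zureick-Brown \cite{RSZB} conjectured that the rational points of $X := \Xns(121)$, a curve of genus $511$, are all CM. Jaswal \cite[Theorem~1.1]{Jaswal} proved this by a form of quadratic Chabauty: there are seven, of discriminants $-3, -4, -12, -16, -27, -67, -163$. We determine the points of $X$ over every abelian number field unramified outside $11$, and over some larger fields.

Call a field $F$ \emph{regular} if $F = \Q$, or if $F$ is imaginary quadratic, $11$ is inert in $F$, and $11$ does not divide the class number of $F(\mu_{11})$. The fields $\Q(i)$ and $\Q(\sqrt{-3})$ are regular, as $\Q(\mu_{44})$ and $\Q(\mu_{33})$, like $\Q(\mu_{11})$, have class number one \cite[Theorem~11.1]{Washington}. Put $F_\infty := F(\mu_{11^\infty})$.

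\begin{theorem}\label{thm:main}
Let $F$ be regular. Then $X(F_\infty)$ consists of the $55$ cusps and the seven rational CM points. In particular, no elliptic curve without complex multiplication over a subfield of $\Q(\mu_{11^\infty})$, $\Q(\mu_{3 \cdot 11^\infty})$ or $\Q(\mu_{4 \cdot 11^\infty})$ has its mod $121$ image in $\Nns(121)$.
\end{theorem}

Let $\pi\colon X \to E := \Xns(11)$ be the forgetful map. We use the model of \cite{ST},
\[
E\colon\ y^2 + 11y = x^3 + 11x^2 + 33x, \qquad E(\Q) = \Z P_0, \qquad P_0 = (0,0),
\]
on which the seven CM points have the images $mP_0$, $-2 \le m \le 4$. The curve $E$ has complex multiplication by the ring of integers $\cO$ of $k := \Q(\varpi)$, where $\varpi := \sqrt{-11}$. Its five cusps lie in $E[\varpi] = \Z Q$. Put
\[
P_1 := \Bigl(\frac{-11 + \varpi}{2},\, 0\Bigr), \qquad P_2 := P_1 - P_0 = \Bigl(\frac{-22 + \varpi}{9},\, \frac{-253 - 11\varpi}{54}\Bigr).
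\]
If $P \in E$ is not a cusp and lifts to $X$ over a number field, then over that field
\begin{equation}\tag{D}
121 \mid \ord_\q j(P) \quad \text{for every prime $\q \nmid 11$ with $\ord_\q j(P) < 0$}
\end{equation}
(Lemma~\ref{lem:tate}). For $P \in E(F_\infty)$ it does not matter in which number field inside $F_\infty$ we read (D), since ramification indices outside $11$ are at most $2$. Our second theorem says that this one consequence of lifting already forces $P$ into a finite list.

\begin{theorem}\label{thm:power}
Let $F$ be regular. Exactly $56$ non-cuspidal points of $E(F_\infty)$ satisfy \textup{(D)}:
\[
3P_0, \quad 4P_0, \quad P_1, \quad \bar P_1, \quad P_2, \quad \bar P_2,
\]
and the $50$ points $mP_0 + aQ$, with $|m| \le 2$ and $a \in \F_{11}$, that are not cusps. At all of them $j$ is integral outside $11$.
\end{theorem}

The rational points in this list are the seven CM points, so we get the following.

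\begin{corollary*}
Let $A/\Q$ be an elliptic curve without complex multiplication whose mod $11$ image lies in $\Nns(11)$. Then some prime $q \ne 11$ divides the denominator of $j(A)$ to a power that is not a multiple of $121$. The inertia group at $q$ alone then has mod $121$ image in no conjugate of $\Nns(121)$.
\end{corollary*}

The corollary implies Jaswal's theorem. It also implies that the points of $E(\Q)$ with $j \in \Z$ are CM, which Schoof and Tzanakis \cite[Theorem~1.2]{ST} proved with linear forms in elliptic logarithms, and from which they deduced the solution of the class number one problem.

One would like to know the points of $X$ over all quadratic fields, and the rational points of $\Xns(\ell^2)$ for all $\ell$. We prove neither. Over a real quadratic field unramified at $11$ the rank of $E$ is expected to grow, and our proof uses that $\Xns(11)$ is itself a CM elliptic curve. For other small levels see \cite{FL,APZB,HLLMP}. For large primes, Turcas \cite{Turcas} deduces Serre's uniformity from the Bombieri--Lang conjecture, and reports in \S 1.4 an announcement by Alp\"oge of a very large explicit bound. Those results do not concern the prime $11$.

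\subsection*{The obstacle}
The method of \cite{Jaswal} needs the rank of the Jacobian of $X$ to equal its genus. This fails already over $k$, where $E$ has rank $2$. In Theorem~\ref{thm:power} there is not even a point of $X$ to apply it to. Congruences place a point satisfying (D) close to a known one, but they cannot show that the two are equal.

\subsection*{The idea}
Let $v$ be the $11$-adic valuation, with $v(11) = 1$. As $11$ is a regular prime, every Galois $11$-extension $M$ of $\Q(\mu_{11})$ unramified outside $11$ is totally ramified at $11$. Therefore, if $a \in M^\times$ has order divisible by $11$ at every prime outside $11$, then $v(a - 1) \ne \frac{11}{10}$, since otherwise $a^{1/11}$ would enlarge the residue field. This is Kummer's lemma.

Suppose that $P \ne B$ satisfy (D) and are $11$-adically close. We divide $P - B$ by a power $\varpi^n$, chosen so that the quotient $P'$ has parameter of valuation exactly $\frac34$ in the formal group of a good model of $E$. Let $g$ be a function whose zeros and poles are sent to cusps by $Z \mapsto B + \varpi^n Z$. By (D), Kummer's lemma applies to $a = g(P')/g(O)$. A finite difference along $Q$ raises the valuation of the logarithmic derivative of $g$ by $\frac1{20}$, so after seven differences
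\[
v(a - 1) = \frac34 + \frac7{20} = \frac{11}{10},
\]
provided that one coefficient is a unit. This is the excluded value. Whether the coefficient is a unit does not depend on $n$, so a single computation covers every distance between $P$ and $B$.

\subsection*{The proof of Theorem~\ref{thm:main}}
\begin{enumerate}
\item A descent by $\varpi$ in each layer of the tower gives $E(F_\infty) = \cO P_0 \oplus \Z Q$ (Proposition~\ref{prop:mw}).
\item A point of $E(k)$ satisfying (D) is congruent modulo $22E(k)$ to one of the eleven points of $E(k)$ in Theorem~\ref{thm:power} (Proposition~\ref{prop:classes}). For this we expand a modular unit at $11$, and use one residue symbol at $3$ and an $11$-adic height.
\item The argument above shows that each of these classes holds only one such point (Proposition~\ref{prop:isolated}). Theorem~\ref{thm:power} follows.
\item The $49$ irrational points of the list do not lift to $X$ over the completion of $F_\infty$ at $11$ (Section~\ref{sec:lift}).
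\end{enumerate}

The unit in (2), and the use of (D) to make its value an $11$th power up to a unit, are taken from Jaswal \cite[\S 6]{Jaswal}, who follows the descents at level $49$ of Furio and Lombardo \cite{FL} and of Arango-Pi\~neros and Zureick-Brown \cite{APZB}. Step (1) is modeled on Gross's descent for his curves $A(p)$ \cite{Gross}. Step (3) descends from Kummer's proof of Fermat's theorem for regular primes. McCallum \cite{McCallum} joined regularity with $p$-adic integration on Fermat curves, Anderson and Ihara \cite{AI} studied the fields generated by towers of $p$-covers, and dividing a point by a high power of $\varpi$ to study ramification goes back to Coates and Wiles \cite{CW}.

We quote from \cite{Jaswal} the description of the cusps, seven values of the unit, and in (4) two local facts on the torsion of a supersingular formal group. We do not use its main theorem, its sieve or its computations on the Jacobian.

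\section{The curve $E$ at $11$}\label{sec:curve}

Let $\zeta$ be a primitive $11$th root of unity, $\eta := \zeta + \zeta^{-1}$, $L := \Q(\zeta)$ and $K := \Q(\eta)$. The automorphism $\sigma\colon \zeta \mapsto \zeta^9$ generates $\Gal(L/k)$. Fix an embedding $\bar\Q \subset \bar\Q_{11}$, and write $M_v$ for the completion of a number field $M$ in it. We take $\log 11 = 0$. We write $a \approx b$ for $v(a/b - 1) > 0$, and $a \equiv b$, with no modulus, for $v(a - b) > 0$. A bar on a point or a number is complex conjugation.

\subsection*{The cusps}
Halberstadt's formula \cite{Halberstadt} (see also \cite[\S 1.5]{Zywina}) reads, in our coordinates,
\begin{equation}\label{eq:j}
j = \frac{(f_1 f_2 f_3 f_4)^3}{f_5^2 f_6^{11}},
\end{equation}
where
\begin{gather*}
f_1 = x^2 + 11x + 22, \qquad f_3 = 6y + 11x + 55, \qquad f_6 = xy - 11,\\
f_2 = (11x^2 + 88x + 121)y + 2x^4 + 55x^3 + 451x^2 + 1452x + 1452,\\
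f_4 = 22(x + 2)y + 5x^3 + 77x^2 + 374x + 484, \qquad f_5 = 11y + 2x^2 + 33x + 121.
\end{gather*}
The cusps are the zeros of $f_6$. Let $x_0 := -\eta^4 - \eta^3 + 2\eta^2 + 3\eta - 1$, which satisfies
\begin{equation}\label{eq:quintic}
x_0^5 + 11x_0^4 + 33x_0^3 - 121x_0 - 121 = 0.
\end{equation}
Then $Q := (x_0, 11/x_0)$ generates $E[\varpi]$, we have $\sigma Q = 3Q$, and the cusps are the $sQ$ with $s$ in the set $S := \{1, 3, 4, 5, 9\}$ of non-zero squares modulo $11$ \cite[Lemma~3.1]{ST}, \cite[\S 6]{Jaswal}.

For $\q \nmid 11$, let $i_\q(P, R)$ be the intersection number of two distinct points on the smooth model of $E$. The map $j$ extends to a finite map from this model, with polar divisor $11\sum_{s \in S} (sQ)$, and the cusps stay distinct modulo $\q$. So (D) says that
\begin{equation}\label{eq:D}
11 \mid i_\q(P, sQ) \quad \text{for all $s \in S$ and all $\q \nmid 11$.}
\end{equation}
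As the fibers of the model are irreducible, a function $g$ with divisor $\sum n_R (R)$ satisfies
\begin{equation}\label{eq:ord}
\ord_\q \bigl(g(P)/g(P')\bigr) = \sum_R n_R \bigl(i_\q(P, R) - i_\q(P', R)\bigr).
\end{equation}

\begin{lemma}\label{lem:tate}
If $z$ is a non-cuspidal point of $X$ over a number field, then $\pi(z)$ satisfies \textup{(D)}.
\end{lemma}

\begin{proof}
An element of odd order of $\Nns(121)$ lies in the Cartan subgroup, so it is trivial if it fixes a point of order $121$. If $\ord_\q j < 0$, the curve at $z$ is a quadratic twist of a Tate curve at $\q$. Inertia acts on the $121$-torsion of the Tate curve through the group generated by $\bigl(\begin{smallmatrix} 1 & \ord_\q j \\ 0 & 1 \end{smallmatrix}\bigr)$, which must therefore be trivial.
\end{proof}

\subsection*{A good model}
Let $\rho^4 = 11$, $\xi := x/\rho^2$ and $\xi' := (2y + 11)/\rho^3$. Then
\[
\xi'^2 = 4\xi^3 + 4\rho^2 \xi^2 + 12\xi + \rho^2 .
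\]
This model has good reduction, and modulo $\rho^2$ it is the constant supersingular curve $\tilde E\colon \xi'^2 = 4\xi^3 + 12\xi$. Reduction at $11$ will always refer to it. Let $D := \xi'\, d/d\xi$ be the invariant derivation. Modulo $\rho^2$,
\begin{equation}\label{eq:derivatives}
D^2 \xi = 6\xi^2 + 6, \qquad D^4 \xi = 10\xi^3 + 7\xi, \qquad D^6 \xi = 2\xi^4 + 7\xi^2 + 9 .
\end{equation}
The formal group has the parameter $W := -2\xi/\xi' = \rho w$, where $w := -2x/(2y + 11)$. Put $\nu(Z) := v(W(Z))$ if $Z$ is in the formal group, and $\nu(Z) := 0$ otherwise. By \eqref{eq:quintic}, $x_0^5 \approx 121$, so $\lambda := W(Q)$ has valuation $\frac1{20}$.

By rigidity, $[\varpi]$ modulo $\rho^2$ is a constant endomorphism of $\tilde E$. It has degree $11$, so it is Frobenius followed by an automorphism. Hence $\varpi$ is bijective on $\tilde E(\bar\F_{11})$, and
\begin{equation}\label{eq:frobenius}
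[\varpi](W) \equiv \epsilon W^{11} \pmod{\rho^2}, \qquad \epsilon^4 = 1 .
\end{equation}
In particular $\nu(Z) = \nu(\varpi Z)/11$ whenever $\nu(\varpi Z) < \frac12$.

For $n \ge 2$, the coefficient of $w^n$ in the formal logarithm $w + \cdots$ is rational, of valuation at least $(n - 1)/4 - v(n) > 0$, so it is divisible by $11$. As $2P_0 = (-2, -5)$ has $w = 4$, we get
\begin{equation}\label{eq:w}
w(2\beta P_0) \equiv 4\beta \pmod{11}, \qquad v(w(2\beta P_0)) = v(\beta) \qquad (\beta \in \cO).
\end{equation}

\subsection*{Finite differences}
Let $\cR_n$ be the set of polynomials in $\xi, \xi'$ over $\bar\Z_{11}$ with a pole of order at most $n$ at $O$. For $f \in \cR_n$ we have $v(f(Z)) \ge -n\nu(Z)$. Taylor's formula on the good model reads
\begin{equation}\label{eq:taylor}
f(Z + T) = \sum_{i \ge 0} W(T)^i (D_i f)(Z) \qquad (\nu(T) > \nu(Z)),
\end{equation}
with $D_i f \in \cR_{n+i}$, $D_0 = 1$, $D_1 = D$ and $D_2 = \frac12 D^2$. Define functions over $K$ by
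\[
g_2 := x - x_0, \qquad g_{r+1}(Z) := g_r(Z + Q)/g_r(Z).
\]

\begin{lemma}\label{lem:difference}
Let $2 \le r \le 10$.
\begin{enumerate}
\item[(a)] On $\{\nu < \frac1{20}\}$ we have $Dg_r/g_r = -\lambda^r D^{r-1}\xi + \sum_{n > r} \lambda^n G_n$ with $G_n \in \cR_{n+1}$.
\item[(b)] Let $g$ be a product, with exponents in $\Z_{11}$, of functions with divisors on $E[\varpi]$, and let $\dv g = \sum_a n_a (aQ)$. If $\sum_a n_a a^i$ vanishes modulo $11$ for $1 \le i < r$ and not for $i = r$, then a unit multiple of $Dg/g$ has an expansion as in \textup{(a)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $Dg_2/g_2 = -\sum_{i \ge 0} \xi^i \xi'/\xi(Q)^{i+1}$ and $\lambda^2 \xi(Q) \equiv 1 \bmod \lambda$, which gives $r = 2$. By \eqref{eq:taylor}, the operator $f \mapsto f(\cdot + Q) - f$ is $\lambda D + \lambda^2 D_2 + \cdots$, and induction gives the rest.

(b) Identify divisors on $E[\varpi]$ with $\Z_{11}[\Z/11]$, and let $I$ be the augmentation ideal. Then $\dv g_r$ generates $I^r$, and $\sum n_a a^i$ gives an isomorphism $I^i/I^{i+1} \cong \F_{11}$ for $1 \le i \le 10$. So $\dv g$ is a combination of translates of $\dv g_r$ whose coefficients add up to a unit. Translation by $Q$ does not change the first term of the expansion.
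\end{proof}

\subsection*{Kummer's lemma}

\begin{lemma}\label{lem:kummer}
Let $F$ be regular, and let $M$ be a finite Galois $11$-extension of $F(\zeta)$, unramified outside $11$. Then $M$ has one prime over $11$, and its class number is prime to $11$. Let $a \in M^\times$ have order divisible by $11$ at every other prime.
\begin{enumerate}
\item[(a)] If $a$ is an $11$th power in $M_v$, then it is one in $M$.
\item[(b)] If $F = \Q$, then $v(a - 1) \ne \frac{11}{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $F(\zeta)$ has one prime over $11$. If an inertia group over it were proper in $\Gal(M/F(\zeta))$, it would lie in a normal subgroup of index $11$, and $F(\zeta)$ would have an unramified cyclic extension of degree $11$. So $M/F(\zeta)$ is totally ramified at $11$. The same applies to the Hilbert $11$-class field of $M$ and to the Galois closure of $M(a^{1/11})$ over $F(\zeta)$. This gives all claims but (b).

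For (b), let $\gamma \in L_v$ have $\gamma^{10} = -11$, and suppose $a = 1 + c\gamma^{11}$ with $v(c) = 0$. The equation $(1 + \gamma t)^{11} = a$ reduces to $t^{11} - t \equiv c$, which has no root in $\F_{11}$. But $M(a^{1/11})$ has residue field $\F_{11}$.
\end{proof}

We recall the local structure of $11$th powers \cite[Chapters~I and~III]{FV}. Let $H \ni \zeta$ be complete and discretely valued, with perfect residue field, maximal ideal $\p$ and $v(\p) = 1/e$. Filter $H^\times/H^{\times 11}$ by the groups $1 + \p^i$. The graded piece at $i \ge 1$ is $\p^i/\p^{i+1}$ if $i < 11e/10$ and $11 \nmid i$. It consists of the unramified classes if $i = 11e/10$, and it is $0$ otherwise. We say that a class that is non-zero in this piece has \emph{level} $i/e$, and that a class of order prime to $11$ at $\p$ has level $0$. A class of level $l < \frac{11}{10}$ keeps its level in tame extensions. It defines an extension with ramification break $e(\frac{11}{10} - l)$, whose different therefore has valuation greater than $1 - \frac{10}{11} l$.

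\section{The Mordell--Weil group}\label{sec:mw}

\begin{proposition}\label{prop:mw}
If $F$ is regular, then $E(F_\infty) = \cO P_0 \oplus \Z Q$, and $E(k) = \cO P_0$.
\end{proposition}

\begin{proof}
Let $M := F(\mu_{11^n})$ with $n \ge 1$, so that $e = 10 \cdot 11^{n-1}$. Extend $\sigma$ to an automorphism of $M$ of order $5$, and let $\iota$ generate $\Gal(M/\Q(\mu_{11^n}))$, of order $1$ or $2$. Identifying $Q$ with $\zeta$ gives an injective Kummer map $\delta\colon E(M)/\varpi E(M) \to M^\times/M^{\times 11}$. It commutes with $\iota$, and $\sigma\delta(P) = \delta(\sigma P)^3$, because $\sigma\zeta = \zeta^9$ and $\sigma Q = 3Q$.

\emph{The local condition.} A multiple of $P \in E(M)$ by an integer prime to $11$ lies in the formal group. Its $11$ preimages under $\varpi$ have parameters $W$ whose differences have valuation $\frac1{20}$. So they generate an extension of $M_v(\rho)$ whose different has valuation at most $\frac12$. Hence $\delta(P)$ lies in the group $V \subset M_v^\times/M_v^{\times 11}$ of classes that are trivial or of level greater than $\frac{11}{20}$.

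The order of $\delta(P)$ is thus divisible by $11$ at every prime, and by Lemma~\ref{lem:kummer} it is the class of a unit. As $M$ is a CM field, it is the class of a root of unity times a real unit. The group $V$ is stable under complex conjugation, and a primitive $11^n$th root of unity has level $1/e$, so the class is real. By Lemma~\ref{lem:kummer}(a), $E(M)/\varpi E(M)$ embeds in the real part $V^+$ of $V$.

Complex conjugation acts by $-1$ on the unramified classes. For $11^n/2 < i < 11^n$, the real part of $\p^i/\p^{i+1}$ has dimension at most one over $\F_{11}$, and $\sigma, \iota$ act on it by $9^i, (-1)^i$. So the dimension of a joint eigenspace of $\sigma$ and $\iota$ on $V^+$ is at most the number of these $i$ in one class modulo $10$. This is at most $11^n/20 + 1$.

\emph{The rank.} The $k$-vector space $E(M) \otimes \Q$ is $E(M^+) \otimes k$, where $M^+$ is the real subfield. Hence the set of characters of $\Gal(M/k)$ that occur in it is stable under $\Gal(\bar\Q/\Q)$. Let $n \ge 2$. If a character occurred that does not factor through $F(\mu_{11^{n-1}})$, then $10 \cdot 11^{n-2}$ characters with the same values on $\sigma$ and $\iota$ would occur. This is impossible, as $10 \cdot 11^{n-2} > 11^n/20 + 1$.

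For $n = 1$ we have $6 \le i \le 10$. At most three of these $i$ have a given parity, whereas a character that is non-trivial on $\sigma$ has four conjugates. So $\sigma$ acts trivially on $E(M) \otimes \Q$, which requires $9^i \equiv 3 \bmod 11$, that is, $i = 8$. Therefore $E(F_\infty) \otimes \Q = kP_0$.

\emph{The torsion.} Let $q \in \{3, 5\}$, and let $T \in E(F_\infty)$ have finite order prime to $q$. As $k(T)/\Q$ is abelian, the two primes of $k$ over $q$ have the same Frobenius element. It acts on $T$ both as $\beta$ and as $\bar\beta$, for some $\beta \in \cO$ of norm $q$, and $\beta - \bar\beta = \pm\varpi$. Hence the torsion subgroup is $E[\varpi]$.

As $\sigma - 1$ is invertible on $E[\varpi]$, every point of $E(M)$ differs from a point fixed by $\sigma$ by an element of $E[\varpi]$. If $P$ is fixed by $\sigma$, then so is $\gamma P - P \in E[\varpi]$ for $\gamma \in \Gal(M/k)$, and this forces $\gamma P = P$. Thus $E(M) = E(k) \oplus E[\varpi]$, and $E(k) = \cO G$ with $\bar G = \pm G$. If $\bar G = -G$, then $P_0 = \pm\varpi G$, and \eqref{eq:frobenius} gives $\nu(2G) = \frac1{44}$, which is impossible over $k$. So $G = \pm P_0$.
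\end{proof}

The group $2E(k)$ lies in the formal group. The points $P_0, P_1, \bar P_1$ reduce to the three points of order $2$ of $\tilde E$, at which $\xi^2 \equiv 0, -3, -3$. So reduction identifies $E(k)/2E(k)$ with $\tilde E[2]$.

\section{The eleven classes}\label{sec:classes}

Let $\mathcal{B} \subset E(k)$ consist of $P_1, \bar P_1, P_2, \bar P_2$ and the $mP_0$, $-2 \le m \le 4$. At these points $j$ is integral outside $11$: we have $f_6(P_1) = -11$, we have $j(P_2) = 0$ since $f_3(P_2) = 0$, and the seven others are CM. So they satisfy (D).

\begin{proposition}\label{prop:classes}
Every $P \in E(k)$ satisfying \textup{(D)} is congruent modulo $22E(k)$ to a point of $\mathcal{B}$.
\end{proposition}

\subsection*{The modular unit}
Following \cite[\S 6]{Jaswal}, let $U$ be the function over $K$ with
\[
\dv U = 2(Q) + (9Q) - 2(3Q) - (5Q), \qquad U(O) = 1 .
\]
The product of its five conjugates is $1$. Let $P \in E(k)$ satisfy (D). Then $U(P)$ is a unit at $11$, and by \eqref{eq:D} and \eqref{eq:ord} its other orders are divisible by $11$. As $L$ has class number one, its units are cyclotomic \cite[Theorem~8.2]{Washington}, and so
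\begin{equation}\label{eq:unit}
U(P) = \zeta^a \alpha^{11} \prod_{i=0}^{3} (\sigma^i \eta)^{e_i}, \qquad \alpha \in L^\times,
\end{equation}
with $a$ and the $e_i$ determined modulo $11$. For $1 \le r \le 4$ put $\kappa_r(P) := \sum_i 3^{ri} e_i \in \F_{11}$. The exponents in Table~\ref{tab:units} are those of \cite[Table~2]{Jaswal}.

\begin{table}[ht]
\centering
\begin{tabular}{rccc}
\hline
$m$ & $(e_0, e_1, e_2, e_3)$ & $\kappa_2$ & $\kappa_4$ \\
\hline
$-2$ & $(3, 0, 0, 2)$ & $9$ & $10$ \\
$-1$ & $(2, 0, 0, 2)$ & $8$ & $9$ \\
$0$ & $(0, 0, 0, 0)$ & $0$ & $0$ \\
$1$ & $(0, 0, 1, -2)$ & $9$ & $9$ \\
$2$ & $(2, 2, -1, 2)$ & $0$ & $1$ \\
$3$ & $(4, 3, 1, 6)$ & $9$ & $9$ \\
$4$ & $(-7, -2, -4, -2)$ & $8$ & $2$ \\
\hline
\end{tabular}
\medskip
\caption{The units $U(mP_0)$.}\label{tab:units}
\end{table}

In this section $\p$ is the maximal ideal of $L_v$. By the \emph{$r$-component} of an element of $L_v$ we mean its projection to the eigenspace of $\sigma$ whose eigenvalue is $3^r$ modulo $11$. A non-zero $r$-component has valuation in $-\frac r5 + \frac12\Z$, and in $-\frac r5 + \Z$ if it lies in $K_v$.

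Let $h_r \in K_v$ be the $r$-component of $\log \eta$. Logarithms of units of $L_v$ lie in $\p^2$, and a unit of $K_v$ with logarithm in $\p^{12}$ is an $11$th power. The $\kappa_r$ are independent linear forms in the $e_i$, so there is a unit of $K$, not an $11$th power, whose logarithm is $h_r$ modulo $\p^{12}$. By Lemma~\ref{lem:kummer}(a), $h_r \notin \p^{12}$. Hence $v(h_r) = 1 - \frac r5$.

Let $B \in E(k)$ be either $O$ or a point outside $2E(k)$. For $T$ in the formal group with $v(w(T)) \ge 0$, expand $\log(U(B + T)/U(B))$ in $w = w(T)$, and write the $r$-component of the series as
\[
\ell_r(w) = \sum_{n \ge 1} c_{r,n} w^n .
\]
If $B$ and $P = B + T$ satisfy (D), with $T \in 2E(k)$, then \eqref{eq:unit} gives
\begin{equation}\label{eq:log-unit}
\ell_r(w) \equiv \bigl(\kappa_r(P) - \kappa_r(B)\bigr) h_r \pmod{\p^{12}}.
\end{equation}
The right side lies in $K_v$. In particular $v(\ell_r(w))$ is neither $\frac7{10}$ nor $\frac9{10}$.

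\begin{lemma}\label{lem:coefficients}
We have $U(B + T)/U(B) \in 1 + \p^2$ for $T \in 2E(k)$. Moreover:
\begin{enumerate}
\item[(a)] If $B = O$, then modulo $\p^{12}$ the series $\ell_2$ has degree at most $3$, and $\ell_4$ is linear with $v(c_{4,1}) = \frac15$.
\item[(b)] If $B = P_0$, then $\ell_2$ has degree at most $2$ modulo $\p^{12}$.
\item[(c)] If $B \notin 2E(k)$, then $v(\ell_3(w)) = \frac25 + v(w)$.
\item[(d)] If $B = P_1$, then $\ell_4$ is quadratic modulo $\p^{12}$, with $v(c_{4,1}) \ge v(c_{4,2}) = \frac7{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U(B + T)/U(B)$ has no zero or pole for $v(w) > -\frac15$, so its coefficient of $w^n$ has valuation at least $n/5$. This gives the first claim, and $v(nc_{r,n}) \ge n/5$. If $B = O$, the $c_{r,n}$ lie in $K_v$. Rounding up to the possible valuations gives $v(c_{2,n}) \ge \frac85$ for $n \ge 4$ and $v(c_{4,n}) \ge \frac65$ for $n \ge 2$. As $\kappa_4(2P_0) \ne 0$, \eqref{eq:log-unit} gives $v(c_{4,1}) = \frac15$. This is (a).

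Let $B \notin 2E(k)$ and $r \in \{2, 3, 4\}$. For $\dv U$ the sum $\sum n_a a^r$ is $(2 + 9^r)(1 - 3^r)$, which is non-zero modulo $11$, and $\sigma$ multiplies $\sum n_a a^i$ by $3^i$. So Lemma~\ref{lem:difference}(b) applies to the product of conjugates of $U$ whose logarithm is $\ell_r$. With \eqref{eq:taylor} it gives
\[
v(nc_{r,n}) \ge \frac r{20} + \frac n4,
\]
with equality for $n = 1, 2$ if $D^{r+n-2}\xi(B)$ is a unit. By \eqref{eq:derivatives}, $D^2\xi$ is a unit at $\xi^2 \equiv 0, -3$, and $D^4\xi$ is a unit at $\xi^2 \equiv -3$. This gives (c), and rounding up gives (b) and (d).
\end{proof}

\subsection*{The height}
Write $\Nm$ for the norm from $k$ to $\Q$, or from $k_v$ to $\Q_{11}$. For $P \ne O$ in $E(k)$ put
\[
b(P) := \prod_{\q \nmid 11} (\Nm\q)^{i_\q(P, O)}, \qquad d(P) := b(P)^5\, \Nm f_6(P),
\]
the product over the primes of $k$. As $\dv f_6 = \sum_s (sQ) - 5(O)$ on the smooth model, (D) makes $d(P)$ a power of $11$ times an $11$th power, so that $\log d(P) \in 121\Z_{11}$.

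\begin{lemma}\label{lem:height}
If $P \in \Z P_0 + 2E(k)$, then $\log d(P) \bmod 121$ depends only on $P \bmod 22E(k)$.
\end{lemma}

\begin{proof}
Let $\mathsf{s} = w + \cdots \in \Q[[w]]$ be the odd solution of $D^2 \log \mathsf{s} = -\xi$, a Weierstrass sigma function. Integrating twice shows that the coefficient of $W^n$ in $\log(\mathsf{s}/w)$ has valuation at least $-2i$, where $11^i \le n < 11^{i+1}$. So $\mathsf{s}/w$ converges and has no zero for $v(w) > -\frac1{20}$.

On $2E(k)$ put $h(P) := \log b(P) - \log \Nm\mathsf{s}(P)$, with $h(O) := 0$. This is Bernardi's height \cite{Bernardi}. It is a quadratic form, by \eqref{eq:ord} and the identities
\[
\frac{\mathsf{s}(P + P')\, \mathsf{s}(P - P')}{\mathsf{s}(P)^2\, \mathsf{s}(P')^2} = x(P') - x(P), \qquad \frac{\mathsf{s}(2P)}{\mathsf{s}(P)^4} = -(2y(P) + 11).
\]
Its values lie in $11\Z_{11}$, so $h(2P) \bmod 121$ depends only on $P \bmod 22E(k)$. For $P \in E(k)$ we have $\log b(2P) = 4\log b(P) + \log \Nm(2y(P) + 11)$, and therefore
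\[
4 \log d(P) = 5h(2P) + \log \Nm\Psi(P), \qquad \Psi(P) := \frac{\mathsf{s}(2P)^5 f_6(P)^4}{(2y(P) + 11)^5}.
\]
Let $B$ be $O$ or $P_0$. Then $\Psi(B + T)$ is a power series in $w$ over $\Q_{11}$ with no zero or pole for $v(w) > -\frac1{20}$. So it is a constant times an element of $1 + 11w\Z_{11}[[w]]$, and $\log \Nm\Psi \bmod 121$ depends only on $w \bmod 11$. Now use \eqref{eq:w}.
\end{proof}

\subsection*{The sieve}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
By \eqref{eq:w}, \eqref{eq:log-unit} and Lemma~\ref{lem:coefficients}(c) we have:
\begin{enumerate}
\item[($*$)] two points outside $2E(k)$ that satisfy (D) and are congruent modulo $2\varpi E(k)$ are congruent modulo $22E(k)$.
\end{enumerate}
Suppose first that $P \in P_1 + 2E(k)$, and take $B = P_1$. As $v(\ell_4(w)) \ne \frac7{10}$, Lemma~\ref{lem:coefficients}(d) leaves at most two values of $w$ modulo $\varpi$. The point $\bar P_2$ has the same reduction as $P_1$, and $v(\xi'(\bar P_2) - \xi'(P_1)) = \frac14$, so $P_1$ and $\bar P_2$ give two different values. By ($*$), $P$ is congruent to one of them modulo $22E(k)$. Complex conjugation treats $\bar P_1 + 2E(k)$.

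Now let $P = \beta P_0$ with $\beta \in \Z + 2\cO = \Z[\varpi]$, and let $B \in \{O, P_0\}$ lie in the coset of $P$. We claim that $\beta \equiv \bar\beta \bmod 11$. If $B = O$, this follows from \eqref{eq:log-unit} with $r = 4$ and Lemma~\ref{lem:coefficients}(a). If $B = P_0$, it is ($*$) for $P$ and $\bar P$. So $\beta \equiv m \bmod 22\cO$ for some $m \in \Z$.

By \eqref{eq:w}, \eqref{eq:log-unit} and Lemma~\ref{lem:coefficients}(a), (b), $\kappa_2(P)$ is a polynomial in $m$ over $\F_{11}$, of degree at most $3$ for even $m$ and at most $2$ for odd $m$. Table~\ref{tab:units} determines both polynomials:
\[
\begin{array}{ll|ccccccccccc}
& m \bmod 11 & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\
\hline
m \text{ even:} & m(m - 2)(8m + 2) & 0 & 1 & 0 & 1 & 8 & 3 & 1 & 6 & 0 & 9 & 4 \\
m \text{ odd:} & 9 + 4(m - 1)(m - 3) & 10 & 9 & 5 & 9 & 10 & 8 & 3 & 6 & 6 & 3 & 8
\end{array}
\]
Also $a = 0$ in \eqref{eq:unit}, because $U(P)/U(B) \in 1 + \p^2$.

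Reduce modulo a prime of $L$ over $3$. The residue field is $\F_{243}$, on which $\sigma$ is the ninth power map, so $U(P)^{22} = \eta^{22\kappa_2(P)}$ there. Moreover $\eta^{22} \ne 1$, since $\eta^{11} = \eta^2 \sigma(\eta) = \eta^4 - 2\eta^2$ and $\eta$ has degree $5$ over $\F_3$. The group $E(\F_3)$ has order $5$, is generated by $P_0$, and contains no cusp. So $U(P)$ has the same reduction as $U(m'P_0)$ for some $|m'| \le 2$, and $\kappa_2(P) \in \{0, 8, 9\}$. Modulo $22$ this leaves the classes $m = -2, \dots, 4$, and the two classes $m = 5$ and $m = 8$.

We have $5P_0 = (-44/9, -253/27)$ and $8P_0 = (130/49, -6903/343)$. Hence $d(5P_0) = (11 \cdot 769)^2$ and $d(8P_0) = 1082267^2$. Both $769$ and $1082267$ are congruent to $43 = -1 + 4 \cdot 11$ modulo $121$, so $\log d$ has valuation $1$ at both points. By Lemma~\ref{lem:height}, no point in these two classes satisfies (D).
\end{proof}

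\section{One point in each class}\label{sec:isolated}

\begin{lemma}\label{lem:theta}
Let $B \in \mathcal{B}$ and $n \ge 1$, and for $s \in S$ let $R_s$ satisfy $\varpi^n R_s = B - sQ$. Then $\Theta := \sum_{s \in S} D^6\xi(R_s)$ is a unit.
\end{lemma}

\begin{proof}
If $B \notin 2E(k)$, then the $R_s$ all reduce to one point of order $2$. By \eqref{eq:derivatives}, $\Theta \equiv 5 \cdot 9$ or $5 \cdot 6$.

Otherwise $B = mP_0$ with $m \in \{0, \pm 2, 4\}$, so $\nu(B - sQ) = \frac1{20}$ and $\nu(R_s) = 1/(20 \cdot 11^n)$. If $0 < \nu(Z) \le \frac1{220}$, then \eqref{eq:frobenius} gives
\[
\xi(\varpi Z) = \pm\xi(Z)^{11}(1 + \delta), \qquad v(\delta) \ge \tfrac12 - \tfrac{10}{220} = \tfrac5{11}.
\]
Put $\Theta_i := \sum_s D^6\xi(\varpi^i R_s)$ for $0 \le i \le n$. Modulo $\rho^2\cR_8$, the function $D^6\xi$ is the even polynomial over $\Z$ in \eqref{eq:derivatives}, and its terms at these points have valuation at least $-\frac25$. As $\frac25 < \frac5{11} < \frac12$, we get $\Theta_{i+1} \equiv \Theta_i^{11}$. So it is enough to show that $\Theta_n$ is a unit.

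By \eqref{eq:taylor}, $\Theta_n = \sum_{i \ge 0} t_i$, where $t_i := W(B)^i \sum_s D_i D^6\xi(-sQ)$ has valuation at least $\frac i4 - \frac{8 + i}{20} = \frac{i - 2}{5}$. Only $t_0, t_1, t_2$ matter. By \eqref{eq:w}, $W(B)/\rho \equiv 2m$. By \eqref{eq:quintic}, the traces of $x_0, x_0^2, x_0^3, x_0^4$ are $-11, 55, -242, 1331$. At $-Q$ we have $\xi^2 = x_0^2/11$ and $\rho\xi\xi' = -(x_0 + 2)$. Therefore
\begin{align*}
t_0 &\equiv \Tr\bigl(\tfrac{2}{121}x_0^4 + \tfrac{7}{11}x_0^2 + 9\bigr) = 102 \equiv 3, \\
t_1 &\equiv -2m \Tr\bigl((\tfrac{8}{11}x_0^2 + 14)(x_0 + 2)\bigr) = 220m \equiv 0 .
\end{align*}
Finally $D^8\xi \in 9!\,\xi^5 + \cR_8$, with $9! \equiv 1$ and $\rho^2\xi(sQ)^5 \equiv 1$. So $t_2 \equiv \frac52 (2m)^2 \equiv -m^2$. Hence $\Theta_n \equiv 3 - m^2$, which is a unit for $m = 0, \pm 2, 4$.
\end{proof}

\begin{proposition}\label{prop:isolated}
If $B \in \mathcal{B}$ and $P \in B + 22E(k)$ satisfies \textup{(D)}, then $P = B$.
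\end{proposition}

\begin{proof}
Suppose not. Then $P - B = \varpi^n P'$ with $n \ge 1$ and $P' = 2\beta P_0$, where $v(\beta) = \frac12$. By \eqref{eq:w}, $\nu(P') = \frac34$. Choose $R_s$ as in Lemma~\ref{lem:theta}, and let $M$ be generated over $L$ by $E[\varpi^n]$ and the $R_s$. The extension $M/L$ is Galois and unramified outside $11$. It is an $11$-extension: the Galois group acts on $E[\varpi^n]$ through $1 + \varpi\cO$, and the kernel of this action acts on the $R_s$ by translations. Put
\[
g(Z) := \prod_{s \in S} g_7(Z + R_s), \qquad a := g(P')/g(O) \in M^\times .
\]

The map $\psi(Z) := B + \varpi^n Z$ sends each zero or pole $R$ of $g$ to a cusp, and it sends $P', O$ to $P, B$. It is \'etale outside $11$. So for $\q \nmid 11$ the number $i_\q(P', R)$ is $0$ or $i_\q(P, \psi(R))$, and $i_\q(O, R)$ is $0$ or $i_\q(B, \psi(R))$. By \eqref{eq:D} and \eqref{eq:ord}, $11 \mid \ord_\q a$.

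The zeros and poles of $g$ have $\nu \le \frac1{220}$. So near $O$ we have $g/g(O) = 1 + \sum_{i \ge 1} b_i W^i$ with $v(b_i) \ge -i/220$, and at $P'$ the terms with $i \ge 2$ have valuation greater than $\frac{11}{10}$. By Lemma~\ref{lem:difference}(a),
\[
b_1 = \sum_{s \in S} \frac{Dg_7}{g_7}(R_s) = -\lambda^7 \Theta + \varepsilon, \qquad v(\varepsilon) \ge \frac8{20} - \frac9{220} > \frac7{20}.
\]
By Lemma~\ref{lem:theta}, $v(b_1) = \frac7{20}$. Hence $v(a - 1) = \frac7{20} + \frac34 = \frac{11}{10}$, which contradicts Lemma~\ref{lem:kummer}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
By Propositions~\ref{prop:classes} and~\ref{prop:isolated}, $\mathcal{B}$ is the set of points of $E(k)$ that satisfy (D). By Proposition~\ref{prop:mw}, any other point of $E(F_\infty)$ is $P = B + aQ$ with $B \in E(k)$ and $a \ne 0$. Suppose that $P$ satisfies (D) and $B \ne O$. Then $11 \mid i_\q(B, cQ)$ for all $c \in S - a$ and all primes $\q \nmid 11$ of $L$. The set $S - a$ contains a non-zero square and a non-square: by scaling it is enough to look at $S - 1 = \{0, 2, 3, 4, 8\}$ and $S + 1 = \{2, 4, 5, 6, 10\}$. Applying the powers of $\sigma$, we get the same divisibility for all $c \ne 0$. So both $B$ and $-B$ lie in $\mathcal{B}$, and $B = mP_0$ with $|m| \le 2$.

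Conversely, for $m = \pm 1, \pm 2$ the point $mP_0$ has integer coordinates, and $\pm mP_0$ meet no cusp outside $11$. So $mP_0$ meets no point of $E[\varpi]$ there, and $mP_0 + aQ$ meets no cusp. For $m = 0$, the points of $E[\varpi]$ stay distinct outside $11$.
\end{proof}

\section{The points that lift}\label{sec:lift}

Let $H_0$ be the completion of $\Q_{11}^{\mathrm{nr}}$, let $H$ be its extension of degree $120$, and put $H_\infty := H(\mu_{11^\infty})$. Then $H$ contains $F(\zeta)$, and the only subextension of degree $11$ of $H_\infty/H$ is $H(\zeta^{1/11})$.

\subsection*{Near $j = 0$}
Let $A_0$ be the curve $y^2 = x^3 + 1$, and $\cF_t$ the universal deformation of its formal group, with $A_0$ at $t = 0$. The group $\mu_{120} \subset \Z_{11}[\zeta_3]^\times$ of automorphisms of $\cF_0$ acts on this family. Its order is prime to $11$, so we may choose $t$ such that $u \in \mu_{120}$ multiplies $t$ by the character of the tangent space, which is $(u/\bar u)^{\pm 1}$. Then $j$ is a unit times $t^3$. Write
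\[
\End \cF_0[11] = \fc \oplus \fn,
\]
where $\fc \cong \F_{121}$ is given by the complex multiplication and $\fn$ is the conjugate-linear part. Conjugation by $u$ is trivial on $\fc$ and is multiplication by $u/\bar u$ on $\fn$. We use the following two facts from \cite[Lemma~8.3 and the proof of Lemma~8.4]{Jaswal}.
\begin{enumerate}
\item[(i)] Over $H$, the group $\cF_t[11]$ is constant on the disc $v(t) > \frac{11}{12}$.
\item[(ii)] Over $\mathbb{C}_{11}$, the group $\cF_t[121]$ is constant on the disc $v(t) > \frac{23}{12}$, and at the Gauss point of the disc $v(t) \ge \frac{23}{12}$ its monodromy group is $1 + 11\fn$.
\end{enumerate}

\begin{lemma}\label{lem:supersingular}
Let $A$ be an elliptic curve over $L_v$ with $v(j(A)) = \frac{14}{5}$ or $\frac72$. Then the image of $\Gal(\bar H/H_\infty)$ on $A[121]$ has order divisible by $11^3$, so it lies in no conjugate of $\Nns(121)$.
\end{lemma}

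\begin{proof}
Let $\tau$ be $t$ divided by an element of $H$ of valuation $\frac{11}{12}$. Up to a quadratic twist, $A$ is the fiber at a point $\tau_A \in H$ with $v(\tau_A) = \frac1{60}$ or $\frac14$. By (i), the monodromy of $\cF_t[121]$ on the disc $v(\tau) > 0$ over $H$ takes values in $1 + 11(\fc \oplus \fn)$. Line bundles on this disc are trivial. So by Kummer theory each linear form $\mu\colon \fc \oplus \fn \to \F_{11}$ gives a function
\[
\phi_\mu \in H^\times \cdot (1 + \tau\cO_H[[\tau]]),
\]
defined modulo $11$th powers, multiplicatively in $\mu$ and compatibly with $\mu_{120}$. This group acts on $\tau$ through $\mu_{12}$. The $\Z_{11}[\mu_{12}]$-module $1 + \tau\cO_H[[\tau]]$ is the sum of its isotypic parts, and we choose representatives in them.

Let $\mu \ne 0$ vanish on $\fn$. Then $\phi_\mu/\phi_\mu(0) \in 1 + \tau^{12}\cO_H[[\tau]]$. By Lubin--Tate theory, $H(\cF_0[121])/H$ has group $1 + 11\fc$ and a single ramification break, at $120$. So $\phi_\mu(0)$ has level $\frac1{10}$.

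Let $\mu \ne 0$ vanish on $\fc$. Then we may take $\phi_\mu(0) = 1$, and $\log \phi_\mu$ involves only the $\tau^i$ with $i \equiv \pm 1 \bmod 12$. Thus $\phi_\mu \equiv \exp(c\tau) \bmod \tau^{11}$ for some $c \in \cO_H$. For $v(\tau) \ge 1$ the function $\phi_\mu$ is $1 + c\tau$ times an $11$th power. By (ii), it is an $11$th power on the disc $v(\tau) > 1$ and not on the disc $v(\tau) \ge 1$. Hence $v(c) = \frac1{10}$, and $v(\phi_\mu(\tau_A) - 1)$ is $\frac{14}{120}$ or $\frac{42}{120}$. The numerators are prime to $11$, so this is the level of $\phi_\mu(\tau_A)$.

These levels differ from $\frac1{10}$, so $\phi_\mu(\tau_A)$ is not an $11$th power for any $\mu \ne 0$. The image of $\Gal(\bar H/H)$ is therefore all of $1 + 11(\fc \oplus \fn)$, of order $11^4$ and exponent $11$. Passing to $H_\infty$ divides the order by $11$. The order of $\Nns(121)$ is not divisible by $11^3$.
\end{proof}

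\subsection*{The end of the proof}
The $55$ cusps of $X$ are defined over $\Q(\mu_{121})$, and the seven CM points over $\Q$. Let $z \in X(F_\infty)$ not be a cusp. By Lemma~\ref{lem:tate}, $P := \pi(z)$ is one of the $56$ points of Theorem~\ref{thm:power}. We go through them.

\emph{The points $mP_0 + aQ$ with $m \in \{0, \pm 2\}$ and $a \ne 0$.} Here $w(P) \approx a\, w(Q)$, so $v(x) = \frac25$, $y^2 \approx x^3$, and $xy \approx \pm 11$ according as $a$ is a square or not. Keeping the largest term of each of $f_1, \dots, f_5$ in \eqref{eq:j} gives
\[
j(P) \approx 54000\, x^{23} y^3/f_6^{11} \approx (xy/f_6)^{11}.
\]

If $a$ is not a square, then $j(P) \equiv 6$, which is ordinary. Take a curve $A$ over $K_v$ with this $j$-invariant and good reduction, and let $u$ be the unit root of its Frobenius over $\F_{11}$. The residue field of $F_\infty$ at $11$ lies in $\F_{121}$, so some element of $\Gal(\bar\Q_{11}/F_\infty\Q_{11})$ acts on $A[121]$ by a triangular matrix with diagonal $(u^{-2}, u^2)$. Its square lies in the Cartan subgroup and preserves a cyclic subgroup of order $121$, so it is scalar. Thus $u^8 \equiv 1$ and $u \equiv \pm 1$ modulo $121$. The trace $u + 11/u$ is then $\pm 12$ modulo $121$, against Hasse's bound.

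If $a$ is a square, then $m = \pm 2$. On the formal group $f_6$ is a unit times $w^{-5} \prod_s (1 - w/w(sQ))$, so $v(f_6(P)) = \frac65$ and $v(j(P)) = -\frac{11}{5}$. Let $q \in H$ be the Tate parameter. The group $\Gal(\bar H/H_\infty)$ acts on the $121$-torsion of the Tate curve through an $11$-group fixing $\mu_{121}$, hence trivially, as in Lemma~\ref{lem:tate}. So $q^{1/121} \in H_\infty$. By Kummer theory $q = \zeta^i q_1^{11}$ with $q_1 \in H$, and then $q_1 = \zeta^{i'} q_2^{11}$ with $q_2 \in H$. But $v(q_2) = \frac1{55}$ is not in $\frac1{120}\Z$.

\emph{The points $\pm P_0 + aQ$ with $a \ne 0$, and $P_1, \bar P_1$.} At the former, \eqref{eq:taylor} gives $v(\xi') = \frac1{20}$, so $v(y) = \frac45$ and $v(x) = \frac35$. The valuations of $f_1, \dots, f_6$ are then $1, 2, \frac45, \frac85, \frac65, 1$, and $v(j) = \frac{14}{5}$. At $P_1$ and $\bar P_1$, where $x^2 + 11x + 33 = 0$, the values of $f_1, \dots, f_6$ are
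\[
-11, \quad 121(x + 6), \quad 11(x + 5), \quad -11(3x + 22), \quad 11(x + 5), \quad -11,
\]
and $v(j) = \frac72$. Lemma~\ref{lem:supersingular} excludes all these points.

\emph{The points $P_2, \bar P_2$.} Here $z$ is the class of $A_0$ with a Cartan subalgebra $\fc'$ of $\End A_0[121]$. The group $\Gal(\bar H/H_\infty)$ acts through a group of order $11$, generated by $1 + 11\gamma$ with $\gamma \in \fc$ non-zero of trace $0$. It preserves $\fc'$ up to $\Aut(A_0)/\{\pm 1\}$, of order $3$, so it preserves $\fc'$. Then $1 + 11\gamma$ lies in $\fc'$, and $\fc'$ reduces to $\fc$ modulo $11$. This says that $P = 3P_0$, a contradiction.

\emph{The points $mP_0$, $-2 \le m \le 4$.} Let $A$ be the CM curve at $P$, with good reduction over $H_0$, and let $\fc_0 \subset \End A[121]$ be given by its complex multiplication. As in \cite[\S 7]{Jaswal}, the Cartan subalgebras congruent to $\fc_0$ modulo $11$ are its conjugates by $1 + 11\Xi$, one for each conjugate-linear $\Xi \in \End A[11]$, and $u \in \fc_0^\times$ multiplies $\Xi$ by $u/\bar u$. By Lubin--Tate theory, the Galois group over $H_0(\mu_{11^\infty})$ acts through all $u$ of norm one. So its orbits with $\Xi \ne 0$ have $6$ elements, whereas $\Aut(A)/\{\pm 1\}$ has at most $3$. Hence $\Xi = 0$, and $z$ is the rational CM point over $P$. This proves Theorem~\ref{thm:main}. \qed

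\begin{thebibliography}{99}

\bibitem{AI} G. Anderson and Y. Ihara, \emph{Pro-$\ell$ branched coverings of $\mathbf{P}^1$ and higher circular $\ell$-units}, Ann. of Math. (2) \textbf{128} (1988), 271--293.

\bibitem{APZB} S. Arango-Pi\~neros and D. Zureick-Brown, \emph{$7$-adic Galois representations of elliptic curves over the rationals via Kummer descent}, arXiv:2610.06521.

\bibitem{Bernardi} D. Bernardi, \emph{Hauteur $p$-adique sur les courbes elliptiques}, S\'eminaire de Th\'eorie des Nombres, Paris 1979--80, Progr. Math. 12, Birkh\"auser, 1981, 1--14.

\bibitem{CW} J. Coates and A. Wiles, \emph{On the conjecture of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{39} (1977), 223--251.

\bibitem{FV} I. B. Fesenko and S. V. Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{FL} L. Furio and D. Lombardo, \emph{On $7$-adic Galois representations for elliptic curves over $\Q$}, preprint, 2025.

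\bibitem{Gross} B. H. Gross, \emph{Arithmetic on elliptic curves with complex multiplication}, Lecture Notes in Math. 776, Springer, 1980.

\bibitem{Halberstadt} E. Halberstadt, \emph{Sur la courbe modulaire $X_{\textup{nd\'ep}}(11)$}, Experiment. Math. \textbf{7} (1998), 163--174.

\bibitem{HLLMP} S. Hashimoto, G. M. Lido, D. Lombardo, N. Mascot and P. Parent, \emph{Equationless quadratic Chabauty for non-split Cartan modular curves}, arXiv:2608.10919.

\bibitem{Jaswal} M. Jaswal, \emph{The rational points of the non-split Cartan modular curve of level 121}, arXiv:2611.25183.

\bibitem{McCallum} W. G. McCallum, \emph{On the method of Coleman and Chabauty}, Math. Ann. \textbf{299} (1994), 565--596.

\bibitem{RSZB} J. Rouse, A. V. Sutherland and D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$}, Forum Math. Sigma \textbf{10} (2022), e62.

\bibitem{ST} R. Schoof and N. Tzanakis, \emph{Integral points of a modular curve of level 11}, Acta Arith. \textbf{152} (2012), 39--49.

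\bibitem{Turcas} G. C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem{Washington} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem{Zywina} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.

\end{thebibliography}

\end{document}
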